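\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cf}{\mathfrak c}
\newcommand{\dlog}{d\log}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The length of closed formulas for solid angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines, up to an exponential factor, the length of the shortest closed formula for the solid angle of a simplicial cone in $\R^n$. A formula may nest algebraic functions, exponentials, logarithms, multiple polylogarithms, and solid angles of tridiagonal cones and orthoschemes of dimension at most $n$. Algebraic and elementary operations do not count toward its length. Known decompositions give a formula of length at most $n!$. We prove that for $n\geq4$ every formula has length at least $n!/6^n$. We also show that, for $n-1\leq r\leq\binom n2$, the smallest signed decomposition of a generic simplicial cone into cones with at most $r$ non-orthogonal pairs of generators has $(n^2/r)^ne^{O(n)}$ terms. Our argument further shows that a generic Euclidean $n$-simplex cannot be dissected into fewer than $n!/2^n$ orthoschemes.
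\end{abstract}
\maketitle

\section{Introduction}

The solid angle of a simplicial cone has been studied under several names. It is the volume of a spherical simplex \cite{Ao}, it is a Gaussian orthant probability \cite{Pl,MHK}, and by analytic continuation it gives one-loop Feynman integrals \cite{RSVV}. In each of these subjects one would like a short exact formula that works in every dimension.

We write $[n]=\{1,\dots,n\}$. The cone generated by $v_1,\dots,v_k$ is denoted by $\cf(v_1,\dots,v_k)$, and the indicator function of a set $C$ by $[C]$. Simplicial cones are full-dimensional in the space under discussion.

\begin{definition}
For a positive definite matrix $\Sigma$, let $P(\Sigma)$ be the probability that a centered Gaussian vector with covariance $\Sigma$ has nonnegative coordinates. Let $C=\cf(v_1,\dots,v_n)\subseteq\R^n$ be a simplicial cone with unit generators and Gram matrix $G$. Put $\alpha_{ij}=v_i\cdot v_j$ and $\al=(\alpha_{ij})_{i<j}$. The \emph{solid angle} of $C$ is its standard Gaussian measure,
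\[
\Omega_n(\al)=P(G^{-1}).
\]
We call $C$ \emph{$r$-sparse} if at most $r$ coordinates of $\al$ are nonzero, and \emph{tridiagonal} if $G$ is tridiagonal. An \emph{orthoscheme} is the dual of a tridiagonal cone.
\end{definition}

Aomoto \cite{Ao} and Ribando \cite{Ri} expanded $\Omega_n$ as a hypergeometric series in $\binom n2$ variables, and Ribando asked for ways to reduce the number of terms. Fitisone and Zhou lowered the number of variables to $n-1$ by passing to a large family of cones.

\begin{theorem}[{\cite[Corollary 4.3]{FZ}, rephrased}]\label{thm:FZ}
The solid angle of a simplicial cone in $\R^n$ is a signed sum of the solid angles of at most $(n-1)!$ tridiagonal cones. Their generators are obtained by arithmetic operations, square roots and sign tests.
\end{theorem}

The same count $(n-1)!$ occurs in the decompositions into orthoschemes that go back to Schl\"afli; see \cite{MHK,RSVV}. Orthoscheme volumes can in turn be written through multiple polylogarithms, by work of B\"ohm \cite{Bo} and Rudenko \cite{Ru}. All the resulting formulas are very long, and Fitisone and Zhou point out that no neat closed formula is known beyond dimension three. To decide whether one exists, we fix a generous meaning for the term.

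\begin{definition}
The following are our \emph{special functions}.
\begin{enumerate}[\rm(a)]
\item The \emph{multiple polylogarithm} of \emph{size} (or weight) $w$ is the iterated integral
\[
I(a_0;a_1,\dots,a_w;a_{w+1})=\int_{a_0<t_1<\dots<t_w<a_{w+1}}\frac{dt_1}{t_1-a_1}\cdots\frac{dt_w}{t_w-a_w}
\]
along a path from $a_0$ to $a_{w+1}$. Its \emph{depth} is the number of nonzero terms among $a_1,\dots,a_w$. Up to sign, $\operatorname{Li}_{s_1,\dots,s_d}$ is such an integral, of size $\sum s_i$ and depth $d$.
\item Let $B(\be)$ be the symmetric tridiagonal $k\times k$ matrix with unit diagonal and off-diagonal entries $\beta_1,\dots,\beta_{k-1}$. The solid angles
\[
T_k(\be)=P(B(\be)^{-1})\quad\text{and}\quad O_k(\be)=P(B(\be))
\]
of a tridiagonal cone and of an orthoscheme have \emph{size} $k$. Their \emph{branches} are their analytic continuations within the set of complex $\be$ at which no principal minor of $B(\be)$ vanishes.
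\end{enumerate}
\end{definition}

\begin{definition}\label{def:formula}
Let $U\subseteq\C^{\binom n2}$ be an arbitrarily small ball centered at the point $\al$ of some simplicial cone. A \emph{closed formula} for $\Omega_n$ is a sequence $f_1,\dots,f_t$ of holomorphic functions on $U$, with $f_t=\Omega_n$, in which each $f_j$ is one of the following:
\begin{enumerate}[\rm(I)]
\item algebraic over $\C(\al,f_1,\dots,f_{j-1})$;
\item the exponential or a logarithm of an earlier term;
\item a branch of a multiple polylogarithm of any size, or of $T_k$ or $O_k$ with $k\leq n$, evaluated at earlier terms.
\end{enumerate}
The \emph{length} of the formula is the sum of the sizes of its steps of type (III).
\end{definition}

Thus constants are arbitrary, intermediate results may be reused, and special functions may be substituted into one another.

\begin{example}
Inverse trigonometric functions are built from steps of types (I) and (II). The classical formulas for $\Omega_2$ and $\Omega_3$ therefore have length $0$. On a ball where the outcomes of the sign tests do not change, Theorem~\ref{thm:FZ} gives a closed formula of length at most $n\cdot(n-1)!=n!$.
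\end{example}

In this paper we show that the factorial cannot be avoided. Our main result, Theorem~\ref{thm:main}, states that for $n\geq4$ \emph{every closed formula for $\Omega_n$ has length at least $n\cdot n!/6^n$}.

The earlier obstructions that we know of concern which functions are needed, rather than how many. Classical polylogarithms do not suffice for orthoschemes of dimension seven; see \cite{Bo}, \cite[Theorem 8.10]{We} and the account in \cite{Ru}. Liouville-type theorems for polylogarithms were given by Baddoura \cite{Ba} and Hebisch \cite{He}. Our proof uses three known ideas. The first is the symbol of a simplex \cite{Ao,Go99,SV}, together with Goncharov's coproduct modulo products \cite{Go01}, which appears here in dual form as a commutator. The second is Ax's method of K\"ahler differentials \cite{Ax}, in the version for flat connections due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The third is the rank method of Nisan and Wigderson \cite{NW}. The new observation is that a \emph{balanced} iterated commutator has only exponential tensor rank on each special function, while it has factorial rank on $\Omega_n$.

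In Section~2, we treat decompositions of cones by elementary means. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the number of $r$-sparse cones needed for a generic cone lies between $(n^2/9r)^n$ and $(6n^2/r)^n$. This determines, up to an exponential factor, the cost of reducing the Aomoto--Ribando series to $r$ variables by decomposition. In Section~3, we turn an arbitrary closed formula into a linear relation among commutators. In Section~4, we compare the ranks of the two sides of that relation and prove the main theorem.

\section{Decompositions into sparse cones}

Throughout this section, $n\geq2$ and $n-1\leq r\leq\binom n2$. The symbol $\equiv$ denotes equality outside a finite union of hyperplanes. For an index set $J$, we write $w_J$ for the list $(w_j)_{j\in J}$ and $\langle w_J\rangle$ for its linear span.

\subsection{Decomposition with respect to a subspace}
We recall the Lawrence--Varchenko formula \cite{La,Va}. Let $Q$ be a simple polytope and $\xi$ a linear function that is constant on no edge. At each vertex $p$, reverse the $\nu(p)$ edge directions along which $\xi$ decreases, and let $K_p$ be the cone generated by the resulting directions. Then
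\[
[Q]=\sum_p(-1)^{\nu(p)}[p+K_p]
\]
outside the facet hyperplanes. This yields the following dual form of the decomposition of Brion and Vergne \cite{BV}.

\begin{lemma}\label{lem:BV}
Let $w_1,\dots,w_k$ be a basis of a space $E$, and let $H\subseteq E$ be a subspace of codimension $q$. Then
\[
[\cf(w_1,\dots,w_k)]\equiv\sum_J\pm[\cf(w_J)+K_J],
\]
where $J$ runs over the $q$-subsets of $[k]$ with $E=\langle w_J\rangle\oplus H$, and each $K_J$ is a simplicial cone in $H$.
\end{lemma}

\begin{proof}
For $j\notin J$, let $h_{J,j}$ be the projection of $w_j$ onto $H$ parallel to $\langle w_J\rangle$. Choose a linear function $\xi$ that is positive on every $w_i$ and nonzero on every $h_{J,j}$. Let $K_J$ be generated by the vectors $\operatorname{sign}(\xi(h_{J,j}))\,h_{J,j}$.

For $x$ outside finitely many hyperplanes, $Q=\cf(w_1,\dots,w_k)\cap(x+H)$ is empty or a simple polyhedron. It has one vertex $p_J\in\cf(w_J)$ for each $J$ with $x\in\cf(w_J)+H$, and the edge directions at $p_J$ are the $h_{J,j}$. Cut off $Q$ at a high level of a generic linear function that is positive on the $w_i$. At the new vertices $\xi$ exceeds $\xi(x)$, so their cones in the Lawrence--Varchenko formula do not contain $x$. Moreover, $x\in\cf(w_J)+K_J$ if and only if the vertex $p_J$ exists and $x\in p_J+K_J$. Evaluating the formula at $x$ proves the lemma.
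\end{proof}

\begin{theorem}\label{thm:upper}
Every simplicial cone $C\subseteq\R^n$ satisfies $[C]\equiv\sum_{j=1}^N\pm[D_j]$ for some $r$-sparse cones $D_j$, where $N\leq(6n^2/r)^n$.
\end{theorem}

\begin{proof}
We use a block version of the procedure in \cite{FZ}. Put $b=\max(1,\lfloor 2r/(3n)\rfloor)$. Let $A_0$ consist of $b$ generators of $C$, and write $C=\cf(A_0)+K_1$, where $K_1$ is generated by the others.

Suppose that a cone $\cf(A_0)+\dots+\cf(A_{i-1})+K_i$ has been produced, and that the span $E_i$ of $K_i$ is nonzero. Choose a subspace $E_{i+1}\subseteq E_i$ that is orthogonal to $A_{i-1}$ and has codimension $\min(b,\dim E_i)$ in $E_i$. Lemma~\ref{lem:BV} decomposes $K_i$ into cones $\cf(A_i)+K_{i+1}$ with $K_{i+1}\subseteq E_{i+1}$. We may add the earlier blocks to both sides, since they span a complement of $E_i$.

Each final cone has $\lceil n/b\rceil$ blocks of at most $b$ generators, and $A_i\perp A_j$ whenever $|i-j|\geq2$. Hence it has at most $n(b-1)/2+(n-b)b$ non-orthogonal pairs. This number equals $n-1$ if $b=1$ and is always at most $3nb/2$, so it is at most $r$. The number of final cones is at most a multinomial coefficient with $\lceil n/b\rceil$ parts, and hence at most $\lceil n/b\rceil^n$. Since $b\geq r/(3n)$, we have $\lceil n/b\rceil\leq 2n/b\leq6n^2/r$.
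\end{proof}

\subsection{Flags shared by two cones}
A complete flag $F=(F_1\subset\dots\subset F_n=\R^n)$ is a \emph{flag of} a pointed polyhedral cone if every $F_k$ is the span of one of its faces. A simplicial cone has $n!$ flags. The next lemma is a local version of Hadwiger's flag invariants; compare \cite{Sa}.

\begin{lemma}\label{lem:flag}
Suppose that $[C]\equiv\sum_j s_j[D_j]$, where $C$ is simplicial, the $D_j$ are polyhedral cones and $s_j\in\R$. Then every flag of $C$ is a flag of some pointed $D_j$.
\end{lemma}

\begin{proof}
Choose a basis with $F_k=\langle e_1,\dots,e_k\rangle$. For a polyhedral cone $K$, put
\[
\mu_F(K)=\sum_{\sigma\in\{\pm1\}^n}\sigma_1\cdots\sigma_n\,\lim_{\varepsilon\downarrow0}\,[K]\Bigl(\sum_k\sigma_k\varepsilon^{k-1}e_k\Bigr).
\]
For small $\varepsilon$ these points avoid any given hyperplane. Hence $\mu_F(C)=\sum_js_j\mu_F(D_j)$, and $\mu_F$ vanishes on lower-dimensional cones.

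The eventual sign of a linear form at such a point depends on $\sigma_n$ only if the form vanishes on $F_{n-1}$. For full-dimensional $K$, summing over $\sigma_n$ therefore gives zero unless $K$ has a facet spanning $F_{n-1}$. In that case it gives, up to sign, the analogous invariant of the facet. In dimension one, the invariant is $\pm1$ for a ray and $0$ for the line. By induction, $\mu_F(K)\neq0$ if and only if $K$ is pointed and $F$ is a flag of $K$.
\end{proof}

\begin{lemma}\label{lem:shared}
There is a nonzero polynomial $\Pi$, depending only on $n$ and $r$, with the following property. If $\Pi(\al)\neq0$, then $C$ shares at most $(1+r/n)^n$ flags with any cone $D$ that is $r$-sparse or dual to an $r$-sparse cone.
\end{lemma}

\begin{proof}
We may assume that some flag $F$ is shared. Label the generators $v_i$ of $C$ and $w_i$ of $D$ so that $F_k=\langle v_{[k]}\rangle=\langle w_{[k]}\rangle$ for all $k$. If $\langle v_S\rangle=\langle w_{S'}\rangle$, then $S=S'$, because both are the set of $k$ at which $\dim(\langle v_S\rangle\cap F_k)$ jumps. Call such a set $S$ \emph{shared}. Shared sets are closed under unions and intersections.

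Call a pair $i<j$ \emph{inverted} if some shared set $A$ contains $j$ but not $i$. Then $S=[i-1]\cup(A\cap[j-1])$ contains neither $i$ nor $j$, and the three sets
\[
S,\qquad S\cup\{i\}=[i]\cup(A\cap[j-1]),\qquad S\cup\{j\}=[i-1]\cup(A\cap[j])
\]
are shared. Let $\gamma_{ij|S}$ be the squared cosine of the angle between the projections of the $i$-th and $j$-th generators onto $\langle v_S\rangle^\perp$. It is a rational function of the Gram matrix, and it takes the same value for $C$ and for $D$.

Suppose that $r+1$ pairs are inverted. After rescaling the generators, the Gram matrix of $D$ or its inverse has unit diagonal and at most $r$ free entries. For a fixed zero pattern, our $r+1$ functions $\gamma_{ij|S}$ are rational in these entries, so they satisfy a nonzero polynomial relation. The same relation then holds at $\al$. However, these functions are algebraically independent on the space of all $\al$: at $\al=0$, the differential of the cosine in question is $d\alpha_{ij}$. So $\al$ lies on a hypersurface. Only finitely many hypersurfaces arise from the choices of labels, zero pattern and triples $(i,j,S)$. Let $\Pi$ vanish on all of them.

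If $\Pi(\al)\neq0$, then $\sum_jd_j\leq r$, where $d_j$ is the number of inverted pairs $(i,j)$. A shared flag is an ordering of $[n]$ whose initial segments are shared. It is determined by giving, for each $j$, the number of smaller indices that come after $j$, and this number is at most $d_j$. There are thus at most $\prod_j(1+d_j)\leq(1+r/n)^n$ shared flags.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $C$ be a simplicial cone with $\Pi(\al)\neq0$. Suppose that $[C]\equiv\sum_{j=1}^Ns_j[D_j]$ modulo indicator functions of polyhedral cones containing lines, where $s_j\in\R$ and each $D_j$ is $r$-sparse or dual to an $r$-sparse cone. Then
\[
N\geq\frac{n!}{(1+r/n)^n}\geq\Bigl(\frac{n^2}{9r}\Bigr)^n.
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemmas~\ref{lem:flag} and~\ref{lem:shared}. The second follows from $n!\geq(n/e)^n$ and $n+r\leq3r$.
\end{proof}

A Euclidean orthoscheme is a simplex whose facet normals have a tridiagonal Gram matrix. A recent preprint \cite{Or} proves Hadwiger's conjecture that every simplex can be dissected into finitely many of them, and conjectures that their number can be bounded in terms of the dimension. Any such bound must grow factorially.

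\begin{corollary}
For a generic simplex in $\R^n$, every dissection into Euclidean orthoschemes, even a signed one, has at least $n!/2^n$ pieces.
\end{corollary}

\begin{proof}
Pass to tangent cones at a vertex $v$ of the simplex. The tangent cone of a piece at $v$ is empty, or contains a line, or is a vertex cone of that piece. In the last case it is dual to a tridiagonal cone. Apply Theorem~\ref{thm:lower} with $r=n-1$.
\end{proof}

\section{Differential equations of a closed formula}

A closed formula need not come from a decomposition, so flags are no longer available. We replace them by differential equations. We shrink $U$ whenever necessary, so that finitely many given functions become holomorphic and either identically zero or nowhere zero.

\subsection{Logarithmic systems}

\begin{definition}
Let $\omega$ be a strictly upper triangular matrix whose entries are $\C$-linear combinations of forms $\dlog u$. Here the \emph{letters} $u$ are nowhere vanishing holomorphic functions on $U$. If $Z$ is a $\C$-derivation of a field of meromorphic functions containing the letters, let $\omega(Z)$ be obtained by replacing each $\dlog u$ with $Zu/u$. We call $\omega$ a \emph{logarithmic system} if
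\begin{equation}\label{eq:flat}
[\omega(Z),\omega(Z')]=0\quad\text{for all }Z,Z'.
\end{equation}
A \emph{solution} is a holomorphic column vector $y$ with $dy=\omega y$.
\end{definition}

In the two systems below, rows and columns are indexed by the subsets $W$ of $[k]$, listed by decreasing size. The first coordinate belongs to $W=[k]$.

\smallskip
\textbf{Multiple polylogarithms.} For holomorphic $a_0,\dots,a_{k+1}$, let $y_W=I(a_0;a_W;a_{k+1})$. Divergent integrals are given their usual regularized values: one shifts the endpoints by a constant $\varepsilon$ and keeps the constant term of the expansion in $\log\varepsilon$. Let $i^-$ and $i^+$ be the neighbors of $i$ in $W\cup\{0,k+1\}$. Goncharov's formula \cite[Section 2]{Go01} states that
\begin{equation}\label{eq:gon}
dy_W=\sum_{i\in W}y_{W\setminus\{i\}}\bigl(\dlog(a_{i^+}-a_i)-\dlog(a_{i^-}-a_i)\bigr),
\end{equation}
where $\dlog0$ is read as $0$.

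To check \eqref{eq:flat}, consider an entry of $\omega\wedge\omega$. If the two deleted indices are not neighbors, its two terms cancel. If they are neighbors, it is a sum of two expressions
\[
\eta_{pq}\wedge\eta_{qs}+\eta_{qs}\wedge\eta_{sp}+\eta_{sp}\wedge\eta_{pq},\qquad\eta_{pq}=\dlog(a_p-a_q).
\]
These vanish by Arnold's algebraic identity, which also holds when some of the $a_p$ coincide.

\smallskip
\textbf{Solid angles.} For a positive definite $k\times k$ matrix $\Sigma$, let $\Sigma^W$ be its Schur complement onto $W$. This is the covariance of the coordinates in $W$ given the others. Put $y_W=P(\Sigma^W)$ and $y_\emptyset=1$. For $i<j$ in $W$, put
\[
\rho^W_{ij}=\frac{\Sigma^W_{ij}}{\sqrt{\Sigma^W_{ii}\Sigma^W_{jj}}},\qquad u^W_{ij}=\exp\bigl(\sqrt{-1}\,\arcsin\rho^W_{ij}\bigr).
\]
Schl\"afli's differential formula, in the form given by Plackett \cite{Pl}, states that
\begin{equation}\label{eq:sch}
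dy_W=\frac1{2\pi\sqrt{-1}}\sum_{\{i,j\}\subseteq W}y_{W\setminus\{i,j\}}\,\dlog u^W_{ij}.
\end{equation}
Let $S=[k]\setminus W$, and let $\Delta_S$ be the principal minor of $\Sigma$ on $S$, with $\Delta_\emptyset=1$. For a suitable signed minor $M$ of $\Sigma$, we have
\begin{equation}\label{eq:minors}
\rho^W_{ij}=\frac{M}{\sqrt{\Delta_{S\cup\{i\}}\Delta_{S\cup\{j\}}}},\qquad
1-(\rho^W_{ij})^2=\frac{\Delta_S\,\Delta_{S\cup\{i,j\}}}{\Delta_{S\cup\{i\}}\Delta_{S\cup\{j\}}}.
\end{equation}
Hence the letters are invertible regular functions on a connected finite cover of the variety of complex symmetric matrices with nonzero principal minors.

For a four-element set $A\subseteq W$, let $\Sigma'$ be the $A\times A$ submatrix of $\Sigma^W$. By \eqref{eq:sch}, the $(W,W\setminus A)$ entry of $\omega\wedge\omega$ is $\pm d(dP(\Sigma'))=0$. So $\omega\wedge\omega=0$ holds as an algebraic identity on the cover, and \eqref{eq:flat} holds after any substitution. Taking $\Sigma=G^{-1}$, $B(\be)^{-1}$ or $B(\be)$ exhibits $\Omega_n$, any branch of $T_k$, or any branch of $O_k$ as the first coordinate of a solution of a logarithmic system.

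\begin{lemma}\label{lem:indep}
For $\Sigma=G^{-1}$, the functions $u^W_{ij}$ of $\al$ are multiplicatively independent modulo constants.
\end{lemma}

\begin{proof}
A multiplicative relation gives a linear relation among the forms $d\arcsin\rho^W_{ij}$. These are unchanged by diagonal rescaling of $\Sigma$, so the relation holds on an open set of symmetric matrices. By \eqref{eq:minors}, each form is a nonzero rational $1$-form divided by $\sqrt{\Delta_S\Delta_{S\cup\{i,j\}}}$. The nonempty principal minors of a generic symmetric matrix are distinct irreducible polynomials. The radicands therefore lie in distinct square classes, so their square roots are linearly independent over the field of rational functions. Thus the relation is trivial.
\end{proof}

\subsection{Linearization of a closed formula}
Fix a closed formula $f_1,\dots,f_t$. Let $\omega_0$ be the system \eqref{eq:sch} for $\Omega_n$, with solution $y_0$. To a step $j$ of type (III), attach its system $\omega_j$ and the solution $y_j$ whose first coordinate is $f_j$. A step $j$ of type (II) relates two functions $g$ and $e^g$. To it we attach
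\[
\omega_j=\begin{pmatrix}0&\dlog(e^g)\\0&0\end{pmatrix},\qquad y_j=\begin{pmatrix}g\\1\end{pmatrix}.
\]
Let $\Gamma$ be the group generated by the letters of all these systems, modulo constants. It is finitely generated and torsion-free, and hence free abelian. For $\ell\in\operatorname{Hom}(\Gamma,\C)$, let $R_j(\ell)$ be the constant matrix obtained from $\omega_j$ by replacing each $\dlog u$ with $\ell(u)$.

A \emph{bracketing} of degree $m$ is an iterated commutator $\lambda(X_1,\dots,X_m)$ in which $X_1,\dots,X_m$ appear once each and in this order. An example is $[[X_1,X_2],[X_3,X_4]]$. We write
\[
\lambda_j(\ell_1,\dots,\ell_m)=\lambda\bigl(R_j(\ell_1),\dots,R_j(\ell_m)\bigr).
\]
The entries of $\lambda_j$ are multilinear forms in $\ell_1,\dots,\ell_m$. Below, $(\,\cdot\,)_1$ denotes the first coordinate of a vector.

\begin{proposition}\label{prop:linear}
There are a point $\al_0\in U$ and constants $b_j\in\C$ such that every bracketing $\lambda$ of degree at least $2$ satisfies
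\begin{equation}\label{eq:linear}
\bigl(\lambda_0\,y_0(\al_0)\bigr)_1=\sum_{j\text{ of type (III)}}b_j\,\bigl(\lambda_j\,y_j(\al_0)\bigr)_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega$ be the block diagonal matrix with blocks $\omega_j$, including $\omega_0$, and define $R(\ell)$ similarly. Since $d\omega=\omega\wedge\omega=0$, for each $\al_0\in U$ there is a unipotent block diagonal matrix $Y$ on $U$ with $dY=\omega Y$ and $Y(\al_0)=I$. Its blocks satisfy $y_j=Y_j\,y_j(\al_0)$.

Let $L$ be the field generated over $\C$ by $\al$, the $f_j$, the letters, and the entries of $Y$. It does not depend on $\al_0$, because changing $\al_0$ multiplies $Y$ by a constant matrix. By induction over the steps of the formula, $L$ is closed under the partial derivatives $\partial=\partial/\partial\alpha_{ij}$. Their common kernel is $\C$. Let $\mathcal D$ be the $L$-vector space of all $\C$-derivations of $L$. For $Z\in\mathcal D$, put
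\[
\theta(Z)=Y^{-1}\bigl(ZY-\omega(Z)Y\bigr),\qquad
\delta_j(Z)=\bigl(Zy_j-\omega_j(Z)y_j\bigr)_1 .
\]
These maps are $L$-linear and vanish on the partial derivatives. The matrix $\theta(Z)$ is strictly upper triangular, and its blocks satisfy
\begin{equation}\label{eq:delta}
\delta_j(Z)=\bigl(Y_j\,\theta_j(Z)\,y_j(\al_0)\bigr)_1 .
\end{equation}

\smallskip
\textbf{Step 1}: \emph{The map $\delta_0$ is an $L$-linear combination of the $\delta_j$ with $j\geq1$.}

After subtracting a combination of partial derivatives, it suffices to consider derivations with $Z\al=0$. On these, we show by induction that $Z\mapsto Zf_j$ is an $L$-linear combination of the $\delta_i$ with $1\leq i\leq j$. For type (I), differentiate the minimal polynomial of $f_j$. For type (II), use $\delta_j(Z)=Zg-Z(e^g)/e^g$. For type (III), we have
\[
Zf_j=\delta_j(Z)+(\omega_j(Z)y_j)_1,
\]
and the letters of $\omega_j$ are algebraic over the earlier terms. Finally, the letters of $\omega_0$ are algebraic over $\C(\al)$, so $\omega_0(Z)=0$ and $\delta_0(Z)=Zf_t$.

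Write $\delta_0=\sum_{j\geq1}\tilde b_j\delta_j$ with $\tilde b_j\in L$. This relation does not involve $\al_0$. We now choose $\al_0$ to be a point at which all $\tilde b_j$ are holomorphic, and put $b_j=\tilde b_j(\al_0)$.

\smallskip
\textbf{Step 2}: \emph{We have $\theta(\mathcal D)=\mathfrak h\otimes_\C L$ for a Lie algebra $\mathfrak h$ of constant matrices.}

The forms $\dlog u$ are closed. Together with \eqref{eq:flat}, this gives the Maurer--Cartan equation
\begin{equation}\label{eq:MC}
Z\theta(Z')-Z'\theta(Z)-\theta([Z,Z'])+[\theta(Z),\theta(Z')]=0 .
\end{equation}
Taking $Z=\partial$ shows that $V=\theta(\mathcal D)$ is closed under the partial derivatives, applied entrywise. Choose a basis of $V$ in reduced echelon form. A partial derivative of a basis vector lies in $V$ and vanishes at all pivots, so it is zero. The basis is therefore constant; let $\mathfrak h$ be its complex span. Then $V=\mathfrak h\otimes L$ is closed under every $Z\in\mathcal D$, and \eqref{eq:MC} shows that it is closed under commutators.

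\smallskip
\textbf{Step 3}: \emph{Every $R(\ell)$ belongs to $\mathfrak h$.}

Let $u_1,\dots,u_s$ represent a basis of $\Gamma$, and write $\omega=\sum_kN_k\,\dlog u_k$, so that $R(\ell)=\sum_k\ell(u_k)N_k$. Let $\mathfrak g$ be the Lie algebra generated by $\mathfrak h$ and the $N_k$. It is nilpotent. If $\mathfrak g\neq\mathfrak h$, there is therefore a nonzero linear form $\varphi$ on $\mathfrak g$ that vanishes on $\mathfrak h+[\mathfrak g,\mathfrak g]$.

Since $Y(\al_0)=I$ and $\omega$ takes values in $\mathfrak g$, the matrix $Y$ takes values in $\exp\mathfrak g$. Hence $X=\log Y$ lies in $\mathfrak g\otimes L$. Modulo $[\mathfrak g,\mathfrak g]\otimes L$, the matrix $Y^{-1}ZY$ equals $ZX$, and $Y^{-1}\omega(Z)Y$ equals $\omega(Z)$. The identity $\varphi(\theta(Z))=0$ for all $Z$ thus says that
\[
d\varphi(X)=\sum_k\varphi(N_k)\,\dlog u_k
\]
as K\"ahler differentials of $L$ over $\C$. View these as rational forms on a smooth projective variety with function field $L$. Integrating around each prime divisor gives $\sum_k\varphi(N_k)\operatorname{div}(u_k)=0$. The divisors of the $u_k$ are linearly independent over $\mathbb Z$, and hence over $\C$. So $\varphi(N_k)=0$ for all $k$, which forces $\varphi=0$. This contradiction shows that $\mathfrak g=\mathfrak h$.

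\smallskip
By Steps 2 and 3, the matrix $\lambda(R(\ell_1),\dots,R(\ell_m))$ equals $\theta(Z)$ for some $Z\in\mathcal D$. Apply Step~1 to this $Z$, substitute \eqref{eq:delta}, and evaluate at $\al_0$. The blocks of type (II) vanish, because strictly upper triangular $2\times2$ matrices commute. What remains is \eqref{eq:linear}.
\end{proof}

\section{Lower bound on the length of a closed formula}

\subsection{Balanced commutators}
The \emph{rank} of a multilinear form in $\ell_1,\dots,\ell_m$ is the least number of products $\phi_1(\ell_1)\cdots\phi_m(\ell_m)$ of linear forms whose sum it is. The \emph{balanced bracketing} of degree $1$ is $X_1$. For $m\geq2$, it is the commutator of the balanced bracketings of the first $\lfloor m/2\rfloor$ and the last $\lceil m/2\rceil$ variables.

\begin{definition}
A \emph{block} of $W\subseteq[k]$ is a nonempty set of consecutive elements of $W$. Its \emph{neighbors} are the elements of $W\cup\{0,k+1\}$ just before and just after it. A matrix $X$ indexed by the subsets of $[k]$ is \emph{$p$-local} if:
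\begin{enumerate}[\rm(a)]
\item its only nonzero entries are $X_{W,W\setminus A}$, where $A$ is a block of $W$ of size $p$;
\item such an entry depends only on $A$ and its two neighbors.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
If $X$ is $p$-local and $X'$ is $p'$-local, then $[X,X']$ is $(p+p')$-local. Each of its entries is a fixed signed sum of at most $p+p'+2$ products of an entry of $X$ and an entry of $X'$.
\end{lemma}

\begin{proof}
A term of $(XX')_{W,W'}$ deletes a block $A$ from $W$ and then a block $A'$ from $W\setminus A$. Suppose that $A\cup A'$ is not a block of $W$. Then $A$ and $A'$ are blocks of $W$ separated by an element of $W'$, so deleting one does not change the neighbors of the other. The term therefore cancels the term of $X'X$ that deletes the same blocks in the opposite order. The same argument applies with $X$ and $X'$ interchanged, so the entry of $[X,X']$ is zero.

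Now suppose that $W\setminus W'$ is a block. There are $p'+1$ choices of $A$ within it, and each determines $A'$. Likewise $X'X$ has $p+1$ terms. All these terms depend only on $W\setminus W'$ and its neighbors.
\end{proof}

\begin{proposition}\label{prop:small}
Let $n\geq4$ and $m=\lfloor n/2\rfloor$, and let $\lambda$ be the balanced bracketing of degree $m$. If step $j$ has type {\rm(III)} and size $k$, then for every constant vector $c$,
\[
\operatorname{rank}\,(\lambda_jc)_1\leq k\cdot\frac{16^m}{8(m+1)} .
\]
\end{proposition}

\begin{proof}
For a multiple polylogarithm, $R_j(\ell)$ is $1$-local by \eqref{eq:gon}.

For $O_k$, the matrix $\Sigma=B(\be)$ is tridiagonal. Its submatrix on $[k]\setminus W$ splits according to the gaps between consecutive elements of $W\cup\{0,k+1\}$. Hence $\Sigma^W$ is tridiagonal, each off-diagonal entry depends only on its two indices, and each diagonal entry depends only on its index and the neighbors of that index. It follows that $R_j(\ell)$ is $2$-local. The identities among letters used here persist on every branch.

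In both cases Lemma~\ref{lem:local} applies at every commutator. The entries of the balanced bracketing of degree $q$ thus have rank at most $t_q$, where
\[
t_1=1,\qquad t_q=(2q+2)\,t_{\lfloor q/2\rfloor}\,t_{\lceil q/2\rceil}.
\]
We claim that $t_q\leq16^q/(8(q+1))$. This holds for $q=1$. For $q\geq2$, we have $(\lfloor q/2\rfloor+1)(\lceil q/2\rceil+1)\geq(q+1)(q+3)/4$, so by induction
\[
t_q\leq\frac{(2q+2)\,16^q}{16(q+1)(q+3)}=\frac{16^q}{8(q+3)}.
\]
The set $[k]$ has at most $k$ blocks of any given size. So the first row of $\lambda_j$ has at most $k$ nonzero entries, and the bound follows in these two cases.

It remains to treat $T_k$, where $\Sigma=B^{-1}$ with $B=B(\be)$. Here $\Sigma^W$ is the inverse of the $W\times W$ submatrix of $B$. Let $W'=W\setminus\{a,b\}$. The $\{a,b\}$ submatrix of $\Sigma^W$ is then the inverse of the $\{a,b\}$ submatrix of $B^{[k]\setminus W'}$, so
\[
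\rho^W_{ab}(B^{-1})=-\rho^{[k]\setminus W'}_{ab}(B).
\]
Thus the matrices $R_j(\ell)$ for $T_k$ are obtained from those for $O_k$ by the map
\[
X\mapsto X^\dagger,\qquad X^\dagger_{W,W'}=-X_{[k]\setminus W',\,[k]\setminus W}.
\]
This map preserves commutators, so the entries of $\lambda_j$ again have rank at most $t_m$. The first row has at most $\binom k{2m}$ nonzero entries, and $\binom k{2m}\leq k$ because $k\leq n\leq2m+1$.
\end{proof}

The choice of bracketing matters. For the left-normed bracketing $[\cdots[[X_1,X_2],X_3],\dots,X_m]$, the same recursion gives only a factorial bound.

\subsection{The solid angle of a general cone}

\begin{proposition}\label{prop:large}
Let $n\geq4$ and $m=\lfloor n/2\rfloor$. For every bracketing $\lambda$ of degree $m$, the form $\tau=(\lambda_0\,y_0(\al_0))_1$ has rank at least $n!/(3\cdot2^m)$.
\end{proposition}

\begin{proof}
For $1\leq q\leq m$, an \emph{edge of level $q$} is a pair $e=(W,W\setminus\{i,j\})$, where $\{i,j\}\subseteq W\subseteq[n]$ and $|W|=n-2(q-1)$. By Lemma~\ref{lem:indep}, there is $\ell_e\in\operatorname{Hom}(\Gamma,\C)$ that takes the value $2\pi\sqrt{-1}$ on $u^W_{ij}$ and vanishes on all other letters of $\omega_0$. Then $R_0(\ell_e)$ is the matrix unit $E_e$ at position $e$.

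Choose an edge $e_q$ of each level $q$. Any product of the $E_{e_q}$ in an order other than the natural one is zero. Hence $\lambda_0(\ell_{e_1},\dots,\ell_{e_m})=E_{e_1}\cdots E_{e_m}$. The coordinates of $y_0$ indexed by sets of size $n-2m\in\{0,1\}$ all equal $2^{2m-n}$. Therefore
\[
\tau(\ell_{e_1},\dots,\ell_{e_m})=
\begin{cases}
2^{2m-n},&\text{if $e_1,\dots,e_m$ form a path $[n]=W_0\supset W_1\supset\dots\supset W_m$,}\\
0,&\text{otherwise.}
\end{cases}
\]
There are $\binom n2\binom{n-2}2\cdots=n!/2^m$ paths. Keep one path for each sequence $(W_1,\dots,W_{m-1})$. Since $|W_{m-1}|\leq3$, at least $n!/(3\cdot2^m)$ paths are kept.

Form a square matrix indexed by the kept paths. Its $(\pi,\pi')$ entry is the value of $\tau$ on the odd-level edges of $\pi$ together with the even-level edges of $\pi'$. A product of linear forms gives a matrix of rank at most one in this way, so the rank of our matrix is at most that of $\tau$. Each $W_q$ with $1\leq q\leq m-1$ is an endpoint of one odd-level edge and one even-level edge. The entry is therefore nonzero if and only if $\pi=\pi'$, and the matrix has full rank.
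\end{proof}

\begin{theorem}\label{thm:main}
For $n\geq4$, the least length $\Lambda_n$ of a closed formula for the solid angle $\Omega_n$ satisfies
\[
\frac{n\cdot n!}{6^n}\leq\Lambda_n\leq n!\,.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:FZ}. Take a formula of length $\Lambda$, and apply Proposition~\ref{prop:linear} to the balanced bracketing of degree $m=\lfloor n/2\rfloor\geq2$. Rank is subadditive, so Propositions~\ref{prop:small} and~\ref{prop:large} give
\[
\frac{n!}{3\cdot2^m}\leq\Lambda\cdot\frac{16^m}{8(m+1)} .
\]
Since $8(m+1)/3\geq n$ and $32^m\leq6^n$, the lower bound follows.
\end{proof}

Theorem~\ref{thm:lower} does not allow the pieces to be moved. For tridiagonal cones and orthoschemes, we can now remove this restriction. Recall that the scissors congruence group is generated by the polyhedral cones in $\R^n$, subject to the relations given by dissections and by orthogonal transformations.

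\begin{corollary}
Let $n\geq4$, and let $C$ be a simplicial cone whose inner products $\alpha_{ij}$ are algebraically independent over $\Q$. If $C$ is an integer combination of $N$ tridiagonal cones and orthoschemes in the scissors congruence group, then $N\geq n!/6^n$.
\end{corollary}

\begin{proof}
The equality follows from finitely many relations, which involve finitely many cones and orthogonal matrices. The existence of such data, with the same pattern and coefficients, is a first-order condition on $\al$ over $\Q$. By the Tarski--Seidenberg theorem, it defines a semialgebraic set over $\Q$. This set contains a point with algebraically independent coordinates, so it has nonempty interior. By semialgebraic choice, the parameters $\be$ of the $N$ pieces can be taken to be analytic and algebraic in $\al$ on a smaller open set \cite{BCR}. Taking solid angles gives a closed formula of length $nN$, and Theorem~\ref{thm:main} applies.
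\end{proof}

A different bracketing extends the obstruction of \cite{Bo,We,Ru} to nested formulas.

\begin{corollary}
Let $n\geq4$. A closed formula for $\Omega_n$ that uses no $T_k$ or $O_k$ contains a multiple polylogarithm of size at least $\lfloor n/2\rfloor$ and depth at least $\lfloor n/4\rfloor$. In particular, for $n\geq8$ no composition of algebraic functions, elementary functions and classical polylogarithms equals $\Omega_n$.
\end{corollary}

\begin{proof}
In \eqref{eq:gon}, consider a block of two arguments equal to zero, with neighboring arguments $a$ and $b$. With the convention $\ell(0)=0$, the corresponding entry of $R_j(\ell)R_j(\ell')$ is $(\ell(b)-\ell(a))(\ell'(b)-\ell'(a))$. This is symmetric in $\ell$ and $\ell'$. By Lemma~\ref{lem:local}, every nonzero entry of $[R_j(\ell),R_j(\ell')]$ therefore deletes a nonzero argument.

Let $\lambda$ be a bracketing of degree $\lfloor n/2\rfloor$ that contains the $\lfloor n/4\rfloor$ commutators $[X_1,X_2],[X_3,X_4],\dots$. Then $\lambda_j=0$ unless step $j$ has the stated size and depth. The left side of \eqref{eq:linear} is nonzero by Proposition~\ref{prop:large}, so such a step exists.
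\end{proof}

\begin{remark}
The proof of the lower bound applies unchanged to every analytic continuation of $\Omega_n$, since Lemma~\ref{lem:indep} and the constant coordinates of $y_0$ persist. The volume of a hyperbolic simplex and the one-loop $n$-gon integral in $n$ dimensions with generic masses are such continuations, up to algebraic factors; see \cite[Section 2]{RSVV}. Closed formulas for them obey the same lower bound.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns formulas and is not a bound on running time. The system \eqref{eq:sch} has only $2^n$ unknowns, and systems of this size can be integrated numerically \cite{KT}. The theorem shows that no closed formula is as small as this system. Two questions remain open. The first is the exact exponential factor in $\Lambda_n$. The second is whether length $n!\,e^{O(n)}$ can be reached with multiple polylogarithms alone. Our lower bound covers that case, but our upper bound uses $T_n$.
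\end{remark}

\end{document}
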